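\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sn}{\widehat{\nabla}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hv}{\mathsf{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Finitely many measurements do not determine an inclusion]{Finitely many boundary measurements do not determine a shear modulus inclusion in three-dimensional elastostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the shape of an elastic inclusion in three dimensions cannot be identified from finitely many static experiments, even if both materials are homogeneous, isotropic and known. For any body, any two materials with different shear moduli, and any finite set of boundary tractions, we construct arbitrarily many inclusions that produce exactly the same displacements on the whole boundary. Each is diffeomorphic to a ball, and no two have the same convex hull. The proof rests on an estimate, without loss of domain or derivatives, for the analytic continuation of elastic fields through perturbed spherical interfaces.
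\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous elastic body $\Omega\subset\R^3$ contains an inclusion $D$ of another homogeneous material. The inverse problem is to find $D$ from tractions applied on $\partial\Omega$ and the displacements they cause. We ask whether finitely many such experiments are enough.

With infinitely many experiments the problem is well understood. The full Neumann-to-Dirichlet (ND) map determines smooth inclusions with connected complement \cite{INT99,ADMR14}, and monotonicity tests reconstruct them \cite{EH21,EGH25}. Garde, Hyv\"onen and Pohjola \cite{GHP26}, whose work is our starting point, recover the outer shape of an inclusion in the shear modulus regardless of the first Lam\'e parameter. Global uniqueness for smooth Lam\'e parameters has also been obtained recently \cite{OAI26,DD26}. All these arguments need infinitely many tractions.

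For finite data, uniqueness has been proved under substantial restrictions. One experiment determines a rigid inclusion \cite{MR09}, while for an elastic inclusion it yields bounds on the volume \cite{AMR04}. The scalar version of the question goes back to Friedman and Isakov \cite{FI89}. There, one measurement determines convex polyhedra \cite{BFS94} and balls \cite{KS99}; see \cite{Tsou26} for a recent account. One random experiment also suffices in finite-dimensional classes of conductivities \cite{ASS26}. Counting variables suggests uniqueness in elasticity, since $\partial D$ is described by one function of two variables and each experiment provides three. The classical examples of non-uniqueness, such as coated spheres under pressure \cite{Hashin62}, use special loads and inclusions with disconnected complement.

We prove that no finite set of experiments suffices (Theorem~\ref{thm:main}). The body, the tractions and the two materials are arbitrary, provided that the shear moduli differ. The inclusions are smoothly embedded balls, so the full ND map does determine them. To our knowledge, non-uniqueness for such inclusions in the three-dimensional Lam\'e system was not known even for one experiment.

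The inclusions are made from stacks of thin spherical shells. Each interface provides one free function, and with enough interfaces one can prescribe the exterior fields of all the experiments at once. The shells must then be pierced, so that the complement becomes connected. We give the stacks of different inclusions different centers, so that the holes in each stack lie inside all the other stacks. Deforming the latter reproduces the effect of the holes exactly.

The main difficulty is that the inner interfaces influence the exterior field only through an infinitely smoothing operator. One must therefore work with analytic functions, and a perturbation argument closes only if no part of the domain of analyticity is lost. In three dimensions there is no reflection formula for general analytic surfaces. We replace it by a Cauchy integral with values in a Banach algebra (Lemma~\ref{lem:scalar}). In the resulting spaces the shape derivative is a pseudodifferential operator, whose symbol samples the strains along complex null lines.

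Several ideas come from earlier work. Exchanging parts of overlapping bodies is Sakai's device for the logarithmic potential \cite{Sakai78}. Adjoining divergence and curl to the Lam\'e system is standard in unique continuation \cite{AITY98}. The role of null lines in harmonic continuation is classical \cite{KL18}, and Lemma~\ref{lem:lens} combines a lens argument in the spirit of Zerner \cite{Zerner71} with the parameter trick of Angenent \cite{Angenent90}. The products of tensors in Section~\ref{sec:realization} resemble those in the theory of exact relations for composites \cite{GMS00}.

Sections~\ref{sec:prelim} and~\ref{sec:forward} fix the notation and describe the forward problem, and Section~\ref{sec:main} states the result. Sections~\ref{sec:interface} and~\ref{sec:stacks} treat continuation through one interface and through a stack. Section~\ref{sec:realization} shows that an open set of exterior fields can be realized by inclusions. The proof is completed in Section~\ref{sec:proof}.

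\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the open ball of radius $r$ about the origin, $\sn u$ for the symmetric gradient, $A:B=\sum A_{ij}B_{ij}$, and $\mathcal R$ for the space of infinitesimal rigid motions. Products of complex vectors and matrices are bilinear. A vector $\zeta\in\C^3\setminus\{0\}$ is \emph{null} if $\zeta\cdot\zeta=0$.

The background ($i=0$) and the inclusion ($i=1$) have constant stiffness tensors $\mathbf C_iA=\lambda_i(\tr A)I+2\mu_iA$, where
\begin{equation}\label{eq:materials}
\mu_i>0,\qquad 3\lambda_i+2\mu_i>0,\qquad \mu_0\ne\mu_1 .
\end{equation}
For a solution $u$ in one material, put $k=(\lambda+\mu)/(2\mu)>0$ and
\[
\theta=\nabla\cdot u,\qquad \omega=\nabla\times u,\qquad p=u+k\theta x .
\]
Then $\Delta u=-2k\nabla\theta$ and
\begin{equation}\label{eq:constraints}
\nabla\cdot\omega=0,\qquad(\lambda+2\mu)\nabla\theta=\mu\nabla\times\omega,\qquad \nabla\times(p-k\theta x)=\omega .
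\end{equation}
The seven components of $X=(\theta,\omega,p)$ are harmonic. We call $X$ the \emph{potential} of $u$.

We use analytic regularity for transmission problems in the following form; see \cite[Chapter 6]{Morrey66} and \cite{CDN10}.

\begin{lem}\label{lem:classical}
Let $\phi$ be holomorphic and bounded by $1$ in the unit ball of $\C^2$, real at real points, with $\phi(0)=0$. Let $u\in H^1(B_{1/2})^3$ solve the two-phase Lam\'e system with interface $x_3=\phi(x')$. Then the restriction of $u$ to either side continues to $B_{2h_0}$ as a solution for the material on that side, bounded by $C\|u\|_{H^1}$. The constants $h_0>0$ and $C$ depend only on the materials.
\end{lem}

An operator between Sobolev spaces on a surface is said to have \emph{symbol} $\mathsf a$ if, modulo compact operators, it is a norm limit of classical pseudodifferential operators whose principal symbols converge to $\mathsf a$. The order is the difference of the Sobolev indices. Symbols multiply under composition, and operators with symbol zero are compact. We use the same term locally.

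\section{The forward problem}\label{sec:forward}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain. A \emph{configuration} is a compact set $D\subset\Omega$ that is the closure of an open set with smooth boundary. Let $\mathbf C_D$ equal $\mathbf C_1$ in $D$ and $\mathbf C_0$ elsewhere, and set
\[
B_D(u,v)=\int_\Omega\mathbf C_D\sn u:\sn v\,\di x .
\]
Let $\mathcal R^\perp\subset L^2(\partial\Omega)^3$ be the orthogonal complement of $\mathcal R$. For $g\in\mathcal R^\perp$, Korn's inequality gives a unique $u\in H^1(\Omega)^3$ with trace in $\mathcal R^\perp$ such that $B_D(u,v)=\int_{\partial\Omega}g\cdot v\,\di S$ for all $v\in H^1(\Omega)^3$. The ND map is $\Lambda_Dg=u|_{\partial\Omega}$. It records the boundary displacement modulo rigid motions, and is the projected ND map of \cite{GHP26}.

From now on, except in Section~\ref{sec:main}, we assume $\overline{B_{200}}\subset\Omega$, and all configurations lie in $B_{20}$.

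\subsection{Scattered fields and reciprocity}

A background solution outside a compact subset of $\Omega$ is \emph{free} if it is $H^1$ near $\partial\Omega$, has zero traction there, and has trace in $\mathcal R^\perp$. If $V$ is a background solution in a ball containing $D$, define the scattered field $S_DV\in H^1(\Omega)^3$, with trace in $\mathcal R^\perp$, by
\[
B_D(S_DV,v)=-\int_D(\mathbf C_1-\mathbf C_0)\sn V:\sn v\,\di x .
\]
It is free outside $D$, and $V+S_DV$ solves the system for $D$ in the ball. If $V$ is the background solution with traction $g$, then $\Lambda_Dg=(V+S_DV)|_{\partial\Omega}$. When $D$ is moved by a smooth family of diffeomorphisms, the pull-back of $S_DV$ depends smoothly on the parameters, as one sees from the weak formulation.

For two solutions near a sphere, with stresses $\sigma(u)$ and $\sigma(v)$, put
\[
\{u,v\}=\int\big(u\cdot\sigma(v)\nu-v\cdot\sigma(u)\nu\big)\,\di S .
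\]
By Betti's formula this does not change when the sphere moves through a region where $u$ and $v$ solve the same system. It vanishes if both are solutions inside the sphere, or if both are free outside it.

Let $\mathcal U=\mathcal R$ if the bulk moduli $\lambda_i+\frac23\mu_i$ differ, and let $\mathcal U$ be the span of $\mathcal R$ and the field $x$ if they agree. Elements of $\mathcal U$ are solutions for every $D$. An $N$-tuple $U$ of background solutions in a shell is \emph{reciprocal} if $\{U_i,U_j\}=0$ and $\{U_i,r\}=0$ for all $i,j$ and $r\in\mathcal U$. Suppose $U=V+w$, where the $V_j$ are background solutions in a ball and the $w_j$ are free. Then $U$ is reciprocal exactly when
\[
\Theta_V(w):=\Big(\{w_i,V_j\}-\{w_j,V_i\},\ \{w_i,r\}\Big)_{i,j;\ r\in\mathcal U}=0 .
\]
The linear map $\Theta_V$ has finite rank, and
\begin{equation}\label{eq:recip}
\Theta_V(S_DV)=0\quad\text{for every }D .
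\end{equation}

For a closed ball $K\subset B_{20}$, let $Y(K)$ be the Hilbert space of free fields in $\Omega\setminus K$ whose potential belongs to $H^3(B_{30}\setminus K)$. Its norm is equivalent to the $H^{5/2}(\partial K)$ norm of the potential. Let $\mathcal W$ be the space of free fields in $\Omega\setminus\overline{B_{1/4}}$. If $K$ has center in $B_{1/4}$ and radius at least $1$, then
\begin{equation}\label{eq:dense}
\mathcal W\text{ is dense in }Y(K).
\end{equation}
Indeed, a free field is the sum of a solution in $\Omega$ and a decaying solution outside $K$ with no net force or moment. Truncate the expansion of the latter in vector spherical harmonics, and restore the traction condition by adding a solution in $\Omega$.

\subsection{Small balls}

For $y\notin D$ and a symmetric matrix $A$, let $w_{y,A}$ be the dipole field defined by $B_D(w_{y,A},v)=-A:\sn v(y)$. For $x$ and $y$ near a point outside $D$,
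\[
\sn w_{y,A}(x)=\Gamma(x-y)A+\text{an analytic function of }(x,y).
\]
Here $\Gamma$ is the symmetrized second derivative of Kelvin's matrix. It is even, self-adjoint on symmetric matrices, and of the form $\Gamma(z)=|z|^{-7}\gamma(z)$ with $\gamma$ a homogeneous quartic polynomial. Kelvin's matrix is $(4\pi\mu_0|z|)^{-1}I-c\nabla^2|z|$ with $c>0$. Differentiating it gives non-zero constants $c_1,c_2$ such that, for null $\zeta$ and any $a\in\C^3$,
\begin{equation}\label{eq:gamma}
\gamma(\zeta)A=c_1(\zeta\cdot A\zeta)\,\zeta\otimes\zeta,\qquad
\tr\big(\gamma(a)(\zeta\otimes\zeta)\big)=c_2(a\cdot a)(a\cdot\zeta)^2 .
\end{equation}

Let $\M$ be the polarization tensor of a ball of unit volume \cite{Eshelby57}. It acts on trace-free matrices as a non-zero scalar, and on $I$ as a scalar that vanishes exactly when the bulk moduli agree. A background solution $u$ in a connected set satisfies $\M\sn u=0$ exactly when $u\in\mathcal U$.

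\begin{lem}\label{lem:balls}
Add to $D$ balls of volumes $t_i\ge0$ centered at distinct points $y_i\notin D$. Away from these points, a solution $u$ with fixed tractions and sources is smooth in the radii and $C^1$ in $t$, up to $t=0$. This holds jointly with smooth deformations of $D$. At $t=0$ we have $\partial_{t_i}u=w_{y_i,A}$ with $A=\M\sn u(y_i)$.
\end{lem}

\begin{proof}
Near $y_i$, split the field into a part that is regular at $y_i$ and a part that decays at infinity. The transmission problem for a single ball expresses the second part linearly in terms of the first. Rigid motions are not scattered and the scattered part is $O(|x-y_i|^{-2})$. By scaling, the operator is therefore $r_i^3$ times an analytic function of the radius $r_i$, when the two parts are measured on fixed spheres. Its leading term is Eshelby's dipole. Conversely, the regular parts are bounded affine functions of the decaying parts, through the solution operator for $D$. Solve the resulting system by a Neumann series.
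\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain, and let the materials satisfy \eqref{eq:materials}. Let $g_1,\dots,g_N\in\mathcal R^\perp$ and $m\ge2$. Then every non-empty open subset of $\Omega$ contains configurations $D_1,\dots,D_m$ such that
\begin{enumerate}[\rm(a)]
\item each $D_i$ is $C^\infty$-diffeomorphic to a closed ball, so that $\Omega\setminus D_i$ is connected;
\item the convex hulls of $D_1,\dots,D_m$ are pairwise different;
\item $\Lambda_{D_1}g_j=\dots=\Lambda_{D_m}g_j$ on $\partial\Omega$ for $j=1,\dots,N$.
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{rem}
Each $D_i$ is its own outer shape, and the shear modulus jumps across $\partial D_i$. By \cite{GHP26}, the monotonicity tests distinguish the $D_i$ when all tractions are available (under the standing assumptions of that paper). Theorem~\ref{thm:main} shows that no method can recover every such inclusion, or even its convex hull, from a fixed finite-dimensional space of tractions. The inclusions depend on the tractions and have thin parts. We make no claim about classes with a priori geometric bounds, or about convex or real-analytic inclusions.
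\end{rem}

By translating and scaling, we may assume that the open set in the theorem contains $\overline{B_{200}}$. Tractions of elements of $\mathcal U$ give the same response for all $D$. We may therefore assume that $N\ge1$ and that the $g_j$ are linearly independent modulo these tractions. We denote by $V^\circ$ the $N$-tuple of background solutions with tractions $g_j$, and write $\Theta=\Theta_{V^\circ}$.

\section{Continuation across one interface}\label{sec:interface}

Let $\Sigma=\{F=0\}$ be an analytic surface with $\nabla F\neq0$, and let $\Hv$ be the characteristic function of $\{F>0\}$. If $T=f_0\delta(F)+f_1\delta'(F)$ with $f_0,f_1$ analytic, the Cauchy--Kovalevskaya theorem gives a unique harmonic function $\J[T]$ near $\Sigma$ such that
\[
\Delta(\Hv\,\J[T])=T .
\]

\subsection{The scalar Cauchy problem}

Fix $h_1>h_0$ and let $h\in[h_0,h_1]$ and $\kappa=\min\{h_0,1/10\}$. Constants in this section depend only on $h_0$, $h_1$ and the materials. For a large constant $R\geq 3h_1+4$, fixed in the proof of Lemma~\ref{lem:scalar}, put
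\begin{gather*}
Q'=\{|x'|<2,\ 0<x_3<h\},\qquad Q=\{|x'|<10R,\ 0<x_3<2h+\kappa\},\\
Q^*=\{|x'|<12R,\ 0<x_3<2h+3\kappa\}.
\end{gather*}
A \emph{coefficient} is a bounded holomorphic function on the ball of radius $100R$ in $\C^3$.

Let $\mathrm D=-i\nabla_{x'}$. For $a>0$, give $\C\oplus e^{-a|\mathrm D|}H^{3/2}(\R^2)$ the norm $\|c+f\|_a=|c|+C\|e^{a|\mathrm D|}f\|_{H^{3/2}}$. Since $e^{a|\xi|}\le e^{a|\xi-\xi'|}e^{a|\xi'|}$, this is a Banach algebra for a constant $C$ independent of $a$. Let $\mathcal A$ be the Banach algebra of formal series
\[
f=\sum_\alpha x'^\alpha f_\alpha(x',s),\qquad \|f\|=\sum_\alpha R^{|\alpha|}\sup_{|s-h|<\kappa/2}\|f_\alpha(\cdot,s)\|_{\operatorname{Re}s}<\infty,
\]
with $f_\alpha$ holomorphic in $s$. On setting $s=x_3$, such a series represents an analytic function for $|x'|<R$ and $|x_3-h|<\kappa/2$.

\begin{lem}\label{lem:embed}
Coefficients, and harmonic functions in $H^2(Q)$, are represented by elements of $\mathcal A$. The representations can be chosen linear and bounded.
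\end{lem}

\begin{proof}
For coefficients use the Taylor series in $x'$. Let $v\in H^2(Q)$ be harmonic, and extend it to a compactly supported $H^2$ function. It is the Newtonian potential of an $L^2$ source supported outside $Q$. Split this source into three parts, supported in $\{x_3\le0\}$, $\{x_3\ge2h+\kappa\}$ and $\{|x'|\ge9R\}$. After exchanging multiples of fixed bump functions with the third part, the first two have integral zero. Their potentials are then
\[
e^{-x_3|\mathrm D|}v_1\quad\text{and}\quad e^{-(2h+\kappa-x_3)|\mathrm D|}v_2,\qquad v_1,v_2\in H^{3/2}(\R^2).
\]
Both lie in $\mathcal A$, because $2\operatorname{Re}s\le2h+\kappa$. The third potential is harmonic in $B_{9R}$. It is thus holomorphic in the complex ball of radius $6R$, and its Taylor series in $x'$ belongs to $\mathcal A$.
\end{proof}

\begin{lem}\label{lem:scalar}
Let $F=x_3-h-\Psi$, where $\Psi\in\mathcal A$ is small and represents a real function. Let $f\in\mathcal A$ and $n\in\{0,1\}$. Then $\J[f\delta^{(n)}(F)]$ continues harmonically to $Q'$, and is given by a holomorphic map of $(\Psi,f)$ into $H^3(Q')$.

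If $\Psi$ and $a$ are coefficients, the operator $g\mapsto\J[a\,(e^{-x_3|\mathrm D|}g)\,\delta^{(n)}(F)]|_{x_3=0}$ has order $-1$ on $\{|x'|<2\}$. Its symbol at $x=(x',0)$ is
\begin{equation}\label{eq:symbol}
\frac12\operatorname*{Res}_{s}\ \frac{(-1)^n\,a}{F^{n+1}}(x+s\zeta),\qquad \zeta=(i\xi,-|\xi|),
\end{equation}
where the residue is taken at the point near $x_3=h$ at which the null line meets $\{F=0\}$.
\end{lem}

\begin{proof}
The function $W_\tau(\xi)=\sinh(\tau|\xi|)/|\xi|$ is entire in $(\tau,\xi)$. For real $\xi$ and complex $|\tau|\le3h_1$ we have
\begin{equation}\label{eq:bernstein}
|\partial_\xi^\beta W_\tau(\xi)|\le C_0^{1+|\beta|}(1+|\xi|)^{-1}e^{|\operatorname{Re}\tau||\xi|}.
\end{equation}
Indeed, for $\xi'\in\C^2$ one of the square roots of $(\xi+\xi')\cdot(\xi+\xi')$ lies within $3|\xi'|$ of $|\xi|$. Now apply Cauchy's estimate on the polydisc of radius $1+|\beta|$. We choose $R\ge4+C_0$.

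Define
\begin{equation}\label{eq:cauchy}
w(\cdot,x_3)=\frac1{2\pi i}\oint_{|s-h|=\kappa/4}W_{x_3-s}(\mathrm D)\Big(\frac fF(\cdot,s)\Big)\,\di s .
\end{equation}
On the contour, $1/F=\sum_j\Psi^j(s-h)^{-j-1}$ converges in the norm of the algebra. The multiplier acts on each term of a series by
\[
W_\tau(\mathrm D)(x'^\alpha f_\alpha)=\sum_{\beta\le\alpha}\binom\alpha\beta x'^{\alpha-\beta}\big((-i\partial_\xi)^\beta W_\tau\big)(\mathrm D)f_\alpha .
\]
For $0\le x_3\le3h/2$ we have $|\operatorname{Re}(x_3-s)|\le\operatorname{Re}s$. By \eqref{eq:bernstein}, the $H^{5/2}(|x'|<3)$ norm of this term is at most $C(4+C_0)^{|\alpha|}\|f_\alpha\|_{\operatorname{Re}s}$. Thus \eqref{eq:cauchy} converges to a harmonic function with slices bounded in $H^{5/2}$. Elliptic regularity gives $w\in H^3(Q')$, and the dependence on $(\Psi,f)$ is holomorphic.

To identify $w$, write $\Sigma$ as a graph $x_3=\phi(x')$ with $|\nabla\phi|<1$, and let $\tilde f=f/\partial_3F$ on $\Sigma$. For $x_3$ near $h$ we may expand $W_\tau$ in powers of $\tau$ and take residues:
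\[
w=\sum_{j\ge0}\frac{(-\Delta_{x'})^j}{(2j+1)!}\Big((x_3-\phi)^{2j+1}\tilde f\Big).
\]
On $\Sigma$ this gives $w=0$ and $\partial_3w=\tilde f\sum_j(-|\nabla\phi|^2)^j$. Hence $\Delta(\Hv w)=\tilde f\,\delta(x_3-\phi)=f\delta(F)$. The case $n=1$ follows by replacing $F$ with $F+c$ and differentiating in $c$.

For the symbol, let $b=(-1)^na/F^{n+1}$. At $x_3=0$ the integrand is the norm convergent series
\[
\sum_\beta\frac{\partial_{x'}^\beta b(x',s)}{\beta!}\big((-i\partial_\xi)^\beta W_{-s}\big)(\mathrm D)\,e^{-s|\mathrm D|}g .
\]
The multiplier in its $\beta$th term has principal part $-(2|\xi|)^{-1}(-is\xi/|\xi|)^\beta$. Summing the Taylor series gives $-(2|\xi|)^{-1}b(x-s\zeta/|\xi|)$, and integration in $s$ gives \eqref{eq:symbol}.
\end{proof}

\subsection{The transfer operator for the Lam\'e system}

Let $u_\pm$ be solutions for the two materials, analytic near $\Sigma$, with equal displacements and tractions on $\Sigma$. The sign is that of $F$, and either material may be on either side. Write $[f]=f_+-f_-$, $\Hv_j=\partial_j\Hv$ and $\Hv_{ij}=\partial_i\partial_j\Hv$, and sum over repeated indices.

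The tensor $\partial_iu_j-\theta\delta_{ij}$ is divergence-free for every $u$. The equation for the glued field can therefore be written
\[
\nabla\big((\lambda+2\mu)\theta\big)-\nabla\times(\mu\omega)+2[\mu]\big(\Hv_j\nabla u_{+,j}-\theta_+\nabla\Hv\big)=0 .
\]
Moreover $\nabla\cdot(\mu\omega)=[\mu]\,\omega_+\cdot\nabla\Hv$. Taking the divergence and the curl, we get
\begin{align}
\Delta\big(\Hv[(\lambda+2\mu)\theta]\big)&=-2[\mu]\big(\Hv_{ij}\partial_iu_j-\theta\Delta\Hv-(1+2k_+)\nabla\Hv\cdot\nabla\theta\big),\label{eq:T1}\\
\Delta\big(\Hv[\mu\omega]\big)&=[\mu]\big(\nabla(\omega\cdot\nabla\Hv)-2\nabla\Hv_j\times\nabla u_j+2\nabla\theta\times\nabla\Hv\big).\label{eq:T2}
\end{align}
Here and below, unmarked fields on the right are those of the $+$ side. On $\Sigma$ we have $[\nabla u]=b\otimes\nu$, where $\nu=\nabla F/|\nabla F|$ and
\[
\mu_-b+(\lambda_-+\mu_-)(b\cdot\nu)\nu=-[\lambda]\theta\nu-2[\mu](\sn u)\nu .
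\]
With $q=[k\theta]$, the product rule gives
\begin{equation}\label{eq:T3}
\Delta\big(\Hv[p]\big)=|\nabla F|\,b\,\delta(F)+2q\nabla\Hv+x\,\Delta(\Hv q).
\end{equation}
In the middle term we substitute $q=[k]\theta+k_-b\cdot\nu$ on $\Sigma$. In the last, $q$ is a linear combination of $[(\lambda+2\mu)\theta]$ and $\theta_+$. So we substitute \eqref{eq:T1} and $\Delta(\Hv\theta)=2\nabla\Hv\cdot\nabla\theta+\theta\Delta\Hv$.

Applying $\J$ to \eqref{eq:T1}--\eqref{eq:T3} yields a formula
\[
X_-=\mathcal TX_+ .
\]
We use it to define $\mathcal T$ on all harmonic $X=(\theta,\omega,p)$, with $u=p-k_+\theta x$, whether or not \eqref{eq:constraints} holds. The definition is consistent under rotations, translations and scalings. The essential point is that the right-hand sides contain at most one derivative of $X$ and two derivatives of $F$.

We shall flatten spheres by M\"obius transformations $\Phi$. With $j=|\det\Phi'|^{1/6}$ we have $\Delta(j\,v\circ\Phi)=j^5(\Delta v)\circ\Phi$, and we identify a harmonic function $v$ with $j\,v\circ\Phi$. Formula \eqref{eq:symbol} is invariant: $\Phi$ preserves null lines, and the factor $j^4$ is absorbed by the change of their affine parameter.

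An \emph{$\eta$-flat chart} consists of a choice of scaled Euclidean coordinates and a M\"obius transformation $\Phi$ with the following properties. We have $F=F_0-\psi$, where $F_0-(x_3-h)$ and $\Phi-\mathrm{id}$ are holomorphic and smaller than $\eta$ on the complex ball of radius $200R$. The function $\psi$ is harmonic in $\Phi(Q^*)$, with $H^4$ norm less than $\eta$. In a chart we order $X$ in five blocks,
\[
\theta,\quad\omega_3,\quad(\omega_1,\omega_2),\quad p_3,\quad(p_1,p_2).
\]

\begin{lem}\label{lem:transfer}
In an $\eta$-flat chart with $\eta$ small, $\mathcal T$ is bounded from harmonic functions in $H^3(Q)^7$ to harmonic functions in $H^3(Q')^7$. It depends analytically on $F_0$, $\Phi$ and $\psi\in H^4(Q)$, and
\begin{equation}\label{eq:split}
\mathcal T=\mathcal D+\mathcal N+\mathcal M+\mathcal E .
\end{equation}
Here $\mathcal D$ is a positive constant diagonal matrix, $\mathcal N$ is bounded and strictly block lower triangular, and $\|\mathcal E\|\le C\eta$. The term $\mathcal MX$ is a linear combination of the components of $X$ and $\nabla X$ at the mirror point $(x',2h-x_3)$.
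\end{lem}

\begin{proof}
The right-hand sides of \eqref{eq:T1}--\eqref{eq:T3} are sums of terms $f\delta^{(n)}(F)$ with $n\le1$. Each $f$ is a product of coefficients, one component of $X$ or $\nabla X$, derivatives of $F$ of order one or two, and powers of $|\nabla F|$. All these factors belong to $\mathcal A$, by Lemma~\ref{lem:embed} and because $\nabla F$ is close to $e_3$. Lemma~\ref{lem:scalar} gives boundedness and analyticity. Let $\mathcal E$ be the difference between $\mathcal T$ and the operator for $F=x_3-h$, $\Phi=\mathrm{id}$.

In this flat case, write $v^*(x)=v(x',2h-x_3)$. For harmonic $v$,
\[
\J[v\delta']=v^*,\qquad\J[(\partial_3v)\delta]=\tfrac12(v-v^*),\qquad x_3\delta'=h\delta'-\delta .
\]
Among the $\Hv_{ij}$ only $\Hv_{33}=\delta'$ is non-zero. Thus $p$ enters \eqref{eq:T1} and \eqref{eq:T2} only through mirror terms, and $(p_1,p_2)$ does not enter the equation for $p_3$. With $\bar\mu=\mu_++\mu_-$, the diagonal entries on the five blocks are
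\begin{equation}\label{eq:diag}
\frac{\mu_-+k_+\bar\mu}{\lambda_-+2\mu_-},\qquad\frac{\bar\mu}{2\mu_-},\qquad\frac{\mu_+}{\mu_-},\qquad\frac{\mu_++k_-\bar\mu}{\lambda_-+2\mu_-},\qquad\frac{\bar\mu}{2\mu_-}.
\end{equation}
All remaining terms are mirror terms or involve earlier blocks.
\end{proof}

\subsection{Continuation into a lens}

\begin{lem}\label{lem:lens}
There is $\eta>0$ with the following property. In an $\eta$-flat chart, let $u_\pm$ satisfy the transmission conditions. Suppose that $X_-$ is harmonic in $Q'$, and that $X_+$ is harmonic near the compact set
\[
Z=\overline{Q^*}\setminus\{|x'|<1,\ x_3<\eta\}.
\]
Then $X_+$ continues harmonically to $Q^*$. On compact subsets it is bounded by a constant times the suprema of $X_+$ near $Z$ and of $X_-$ on a compact subset of $Q'$.
\end{lem}

\begin{proof}
For $0<\sigma<2\eta$, translate the chart upwards by $\sigma$, and write $X^\sigma_\pm=X_\pm(\cdot+\sigma e_3)$. Lemma~\ref{lem:transfer} holds in the translated chart with an error $\mathcal E_\sigma=O(\eta)$. This error is real-analytic in $\sigma$, because $\overline Q+\sigma e_3\Subset Q^*$.

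Let $\chi(x')$ be a cutoff equal to $1$ for $|x'|\le3/2$ and supported in $|x'|\le7/4$. Let $P$ solve the Dirichlet problem in $\{|x'|<11R,\ 0<x_3<2h+2\kappa\}$, with given data on the bottom and zero data elsewhere. For $\sigma>\eta$ we have
\[
X_+^\sigma=Pg_\sigma+r_\sigma,\qquad g_\sigma=\chi X^\sigma_+|_{x_3=0}.
\]
The boundary values of $r_\sigma$ involve $X_+$ only in $Z$. Hence $r_\sigma\in H^3(Q)^7$ is defined and analytic for all $\sigma\in(0,2\eta)$. Restricting \eqref{eq:split} to the bottom gives, for $\sigma>\eta$,
\[
\big(\mathcal D+\chi\mathcal NP+\chi\mathcal E_\sigma P\big)g_\sigma=\chi\big(X_-^\sigma-\mathcal MX_+^\sigma-(\mathcal N+\mathcal E_\sigma)r_\sigma\big).
\]
The mirror term only uses $X_+$ at height $2h+\sigma$. So the right-hand side is also defined and analytic on $(0,2\eta)$. The operator on the left is a small perturbation of an invertible triangular operator on $H^{5/2}$ functions supported in $|x'|\le7/4$. Inverting it continues $g_\sigma$ analytically to $(0,2\eta)$, with the stated bound. The identities $\partial_\sigma^2g_\sigma+\Delta_{x'}g_\sigma=0$ for $|x'|<3/2$, and $g_\sigma=X_+(\cdot,\sigma)$ for $1<|x'|<3/2$, persist by analyticity. Thus $g_\sigma(x')$ is the required continuation.
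\end{proof}

\section{Stacks of shells}\label{sec:stacks}

Put $L=12N+6$ and $d_l=L+1-l$. We describe a \emph{stack} with core $K=\overline{B_1}$; other cores are obtained by translation and scaling. For a small spacing $\eps>0$, define the height $\varrho=(|x|-1)/\eps$ and the interfaces
\[
\Sigma_l=\{\varrho=d_l+\psi_l\},\qquad l=1,\dots,L .
\]
The stack consists of the $L/2$ shells between $\Sigma_{2i-1}$ and $\Sigma_{2i}$. It lies in the \emph{collar} $\{-1<\varrho<2L+2\}$, and it is \emph{round} if $\psi=0$.

The \emph{controls} $\psi_l$ are real decaying harmonic functions outside $K$, with boundary values in $H^{7/2}(S^2)$. For an open spherical cap $O\subset S^2$, possibly empty, let $\mathcal P(O)$ be the Hilbert space of tuples $\psi$ whose boundary values vanish on $O$.

For a solution $u$ in the collar, let $u^l$ be its piece between $\Sigma_l$ and $\Sigma_{l+1}$, with potential $X^l$. Thus $u^0$ is the outermost piece and $u^L$ the innermost. A point lies \emph{over} a subset of $S^2$ if its direction belongs to that subset.

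\subsection{Continuation to the core}

\begin{prop}\label{prop:cont}
Let $O_0\Subset O$ be open caps, or let both be empty. For each sufficiently small $\eps$ there are a neighborhood of zero in $\mathcal P(O)$ and a constant $C$ with the following property. Let $\psi$ lie in this neighborhood, and let $u$ be an $H^1$ solution in the part of the collar over $S^2\setminus\overline{O_0}$. Then $X^0$ continues harmonically to the part of $\{0<\varrho<2L+1\}$ over $S^2\setminus O$, where
\[
\|X^0\|_{H^3}\le C\|u\|_{H^1}.
\]
\end{prop}

\begin{proof}
We measure lengths in units of $\eps$, and apply Section~\ref{sec:interface} with $h_1=L+1$. Choose a cap $O_1$ with $O_0\Subset O_1\Subset O$.

\emph{Step 1: open regions.} We claim that, over a neighborhood of $S^2\setminus O_1$, each $X^l$ continues to
\begin{equation}\label{eq:strip}
\max\{d_{l+1}-h,0\}<\varrho<\min\{d_l+h,\ 2d_l-\tfrac12\}
\end{equation}
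for every $h\leq L+1$, with bounds on compact subsets. All continuations are along radii, so they are single-valued. For $h=h_0$ the claim follows from Lemma~\ref{lem:classical}. We increase $h$ in steps of $\eta'/8$, where $\eps\ll\eta'\ll\eta$.

To continue $X^{l-1}$ down to the new level $a$, take a sphere of radius $1/\eta'$ that touches $\{\varrho=a\}$ from above. Use a chart that maps the half-space $x_3>0$ onto its interior. This chart is $\eta$-flat for $\Sigma_l$ when $\psi$ is small. The part of $\overline{Q^*}$ on or below the old level lies in $\{|x'|<1,\ x_3<\eta\}$. Lemma~\ref{lem:lens} needs $X^l$ above the level $a$, and $X^{l-1}$ up to the level $2d_l-a+\frac38$. Both are provided by \eqref{eq:strip} for the old $h$, because consecutive interfaces are one unit apart.

To continue $X^l$ up to the new level $a'\le2d_l-\frac12$, turn the chart upside down. Now the lemma needs $X^{l-1}$ below $a'$, and it needs $X^l$ and $\psi_l$ down to $2d_l-a'-\frac38\ge\frac18$. These are again available.

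The number of steps is independent of $\eps$, and each step loses an angle $O(R\eps)$. The claim follows for small $\eps$.

Over a neighborhood of $\partial O_1$, the controls vanish on $S^2$, so they continue into the core by reflection. There the same induction works with $-\frac12$ in place of $0$ in \eqref{eq:strip}. In this band all $X^l$ are therefore bounded, with their derivatives, near $\varrho=0$.

\emph{Step 2: the norm at the core.} We prove the $H^3$ bound over $S^2\setminus O_1$ for $X^L,X^{L-1},\dots,X^0$ in turn. It is clear for $X^L$. Assume it for $X^l$, and let $0<\sigma<1/4$. At each direction outside $O_1$, take the charts for $\Sigma_l$ that flatten the sphere $\{\varrho=\sigma\}$. They are $\eta$-flat, with $\eta$ as small as we wish.

Let $m_i$ be the supremum over these charts of the $H^3(Q')$ norm of the $i$th block of $X^{l-1}$. It is finite by Step 1. The cylinder $Q$ of one chart is covered by a bounded number of cylinders $Q'$ of neighboring charts, together with a set on which Step 1 gives bounds independent of $\sigma$. This set consists of points of height at least $\frac12$ and points of the band. Passing to a neighboring chart multiplies $X$ by a bounded block lower triangular matrix, up to $O(\eps)$. Hence \eqref{eq:split} gives
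\[
m_i\le C_\eps\|u\|_{H^1}+C\sum_{i'<i}m_{i'}+C(\eta+\eps)\max_{i'}m_{i'},
\]
with $C$ independent of $\eps$ and $\sigma$. Induction over the five blocks and absorption bound all $m_i$ uniformly in $\sigma$. Let $\sigma\to0$.
\end{proof}

Suppose that a configuration $D$ consists of a stack with core $K$ and of other components inside the concentric ball of half the radius. Proposition~\ref{prop:cont} shows that $S_DV$ continues from the exterior to an element of $Y(K)$.

\begin{lem}\label{lem:smooth}
As an element of $Y(K)$, the field $S_DV$ depends smoothly on small $\psi\in\mathcal P(\emptyset)$, on $V$, on smooth deformations of the other components, and on the radii in Lemma~\ref{lem:balls}.
\end{lem}

\begin{proof}
Each $X^l$ is smooth in the parameters on a fixed thin shell between its interfaces. It is also uniformly bounded on compact subsets of $0<\varrho<2d_l-\frac12$. On such a subset, the terms of degree $n$ in its spherical harmonic expansion are $O(e^{-cn})$. Their parameter derivatives of any fixed order are $O(e^{Cn})$, with $C$ independent of the order. By the Landau--Kolmogorov inequality, every fixed derivative is $O(e^{-c'n})$. Thus $X^l$ is smooth in the parameters on these compact subsets.

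Let $g=X^{l-1}|_{S^2}$, and let $P$ be the exterior Poisson operator. The function $X^{l-1}-Pg$ is the part of $X^{l-1}$ that is regular at the origin, minus its Kelvin transform. So it is smooth in the parameters, and so is each spherical harmonic coefficient of $g$. On $S^2$,
\[
\mathcal T_lPg=X^l-\mathcal T_l(X^{l-1}-Pg),
\]
where the transfer operator $\mathcal T_l$ for $\Sigma_l$ is analytic in $\psi_l$. For $\psi_l=0$, the operator $\mathcal T_lP$ has an invertible symbol of order zero, by Lemmas~\ref{lem:scalar} and~\ref{lem:transfer}. After adjoining finitely many coefficients of $g$ it is left invertible, and this persists for small $\psi_l$. Downward induction on $l$ shows that $g$ is smooth with values in $H^{5/2}(S^2)^7$.
\end{proof}

\subsection{Round stacks}

Write $A_r=\{1/r<|x|<r\}$.

\begin{lem}\label{lem:round}
Consider round stacks.
\begin{enumerate}[\rm(a)]
\item Let $1<r'<r$. For small $\eps$, every background solution $U\in L^2(A_r)^3$ is the outermost piece of a unique solution for the stack. The maps $U\mapsto U^l\in L^2(A_{r'})^3$ are bounded uniformly in $\eps$, and $U\mapsto U^L$ tends to the restriction map in norm as $\eps\to0$.
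\item There is $r_0>1$ such that, for small $\eps$, the outermost piece of any solution $u\in H^1(A_2)^3$ continues to $A_{r_0}$, with a bound independent of $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand in vector spherical harmonics. In degree $n$, let $y(s)$ consist of the displacement and of $e^s/(n+1)$ times the traction on $|x|=e^s$. This vector is continuous across the interfaces. It solves a system $y'=A_ny$ of size at most six, with $A_n$ constant in each material and $\|A_n\|\le C(n+1)$. Solutions are biharmonic, so the eigenvalues of $A_n$ have modulus at most $n+2$. Consequently $\|e^{sA_n}\|\le C(1+(n+1)|s|)^5e^{(n+2)|s|}$.

In (a), $|y(0)|\le C(n+1)^Cr^{-n}$ times the norm of the degree $n$ component of $U$. The data at $s=0$ of $U^l$ arise from those of $U$ by a matrix of the form $I+O((n+1)\eps e^{Cn\eps})$. This proves (a).

For (b), test the equation for the degree $n$ component $u_n$ with $f^2u_n$, where $f$ is radial and compactly supported in $A_2$. Korn's inequality gives
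\[
(n-1)\|fu_n\|_{L^2}\le C\|\nabla(fu_n)\|_{L^2}\le C'\||\nabla f|u_n\|_{L^2},
\]
uniformly in $\eps$. Take for $f$ a cutoff times $e^{cn\varphi}$. Here $c$ is small, and $\varphi$ is radial, equals $1$ on $A_{3/2}$ and vanishes where the cutoff varies. Absorption gives $\|u_n\|_{H^1(A_{3/2})}\le Ce^{-cn}\|u_n\|_{H^1(A_2)}$. The bounds on $A_n$ now give the continuation.
\end{proof}

\subsection{The shape derivative}

Let $D$ be as in Lemma~\ref{lem:smooth}, with a round stack. Let $V$ be an $N$-tuple, and let $U$ be the outermost piece of $V+S_DV$. Denote by
\[
\mathsf A\colon\mathcal P(\emptyset)\to Y(K)^N
\]
the derivative of $S_DV$ with respect to $\psi$ at zero. By Lemma~\ref{lem:round}, all pieces $U_j^l$ are coefficients in the charts at scale $\eps$, provided $\eps$ is small.

Fix $(x,\xi)\in T^*S^2$ with $\xi\ne0$, and use coordinates at scale $\eps$ centered at $x$. Let $\zeta$ be the symbol of $\nabla$ on harmonic functions outside $K$. The null line $x+\C\zeta$ meets the complexified sphere $\Sigma_l$ in a single point $z_l$. For an amplitude $(\hat\theta,\hat\omega,\hat p)\in\C^7$, put $\hat u(z)=\hat p-k\hat\theta z$. The principal parts of \eqref{eq:constraints}, for the material of the $l$th piece, define the three-dimensional space
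\[
\mathcal V_l=\{\zeta\cdot\hat\omega=0,\ \ (\lambda+2\mu)\hat\theta\zeta=\mu\,\zeta\times\hat\omega,\ \ \zeta\times\hat u(x)=0\}.
\]
Its subspace $\mathcal V_l(z)=\{\hat u(z)=0\}$ is two-dimensional for each $z$ on the line. Since $k\neq0$, two different points give different subspaces, which together span $\mathcal V_l$.

Differentiate $X^l=\mathcal T_lX^{l-1}$ with respect to $\psi$ and restrict to $S^2$. The trace of $\dot X^L$, and the contribution of the part of $\dot X^{l-1}$ that vanishes on $S^2$, depend compactly on $\dot\psi$. On the level of symbols we are left with
\[
\dot X_j^l=\mathsf t_l\dot X_j^{l-1}+\mathsf b_l\big(\sn U_j^{l-1}(z_l)\big)\dot\psi_l,\qquad\dot X_j^L=0 .
\]
Here $\mathsf t_l$ is the invertible symbol of $\mathcal T_lP$, and $\mathsf b_l$ has order one.

To compute $\mathsf b_l$, note that $\dot\Hv=-\dot\psi_l\delta(F)$. Only the terms of \eqref{eq:T1}--\eqref{eq:T3} with two derivatives on $\dot\psi_l$ contribute. Using \eqref{eq:symbol} and $\zeta\times(\zeta\times\omega)=(\zeta\cdot\omega)\zeta$, we find that $\mathsf b_l(A)$ is the amplitude with
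\begin{equation}\label{eq:b}
(\lambda_-+2\mu_-)\hat\theta=c\,\zeta\cdot A\zeta,\qquad\mu_-\hat\omega=c\,\zeta\times A\zeta,\qquad\hat u(z_l)=0,\qquad c=-\frac{[\mu]}{\zeta\cdot\nabla\varrho(z_l)} .
\end{equation}
As $A$ ranges over complex symmetric matrices, $A\zeta$ is arbitrary. Since $[\mu]\ne0$, the range of $\mathsf b_l$ is $\mathcal V_l(z_l)$.

Thus $\mathsf A$, followed by the trace of the potential, has as its symbol the matrix $\mathsf a$ with columns
\[
\mathsf a_l=-\Big(\mathsf t_1^{-1}\cdots\mathsf t_l^{-1}\,\mathsf b_l\big(\sn U_j^{l-1}(z_l)\big)\Big)_{j=1}^N .
\]
This formula makes sense for any tuple $U$ as in Lemma~\ref{lem:round}(a). We call the stack \emph{elliptic for $U$} if, for all $(x,\xi)$, no non-zero vector of $\mathcal V_0^N$ is orthogonal to all the columns in the Hermitian product.

\begin{lem}\label{lem:parametrix}
Suppose that the stack is elliptic for $U$. Let $O$ be a cap and $O'\Subset S^2\setminus\overline O$ an open set. There is a bounded operator $J\colon Y(K)^N\to\mathcal P(O)$ such that the trace on $O'$ of the potential of $\mathsf AJw-w$ depends compactly on $w$ in $H^{5/2}$. In particular, the range of $\mathsf A$ is closed and has finite codimension.
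\end{lem}

\begin{proof}
The equations \eqref{eq:constraints} give a first order operator on the traces of potentials. Its symbol $\mathsf c$ has kernel $\mathcal V_0^N$, and its restriction to $Y(K)^N$ is compact into $H^{3/2}$. Hence $\mathsf c\mathsf a=0$, and ellipticity says that the range of $\mathsf a$ equals $\mathcal V_0^N$. Choose smooth symbols of order $-1$ with $\mathsf a\mathsf j+\mathsf e\mathsf c=I$. Let $J$ be the real part of an operator with symbol $\mathsf j$, multiplied by a cutoff that vanishes on $O$ and equals $1$ near $\overline{O'}$. For the last assertion take $O=\emptyset$ and $O'=S^2$.
\end{proof}

Let $n_0$ be the integer fixed in the next proof. A space of $N$-tuples of background solutions in $A_r$ is \emph{$C$-rich} if the following holds for every $x\in S^2$. Each $N$-tuple $w$ of polynomial background solutions of degree at most $n_0$ is, modulo rigid motions, the degree $n_0$ Taylor polynomial at $x$ of an element with $L^2(A_r)$ norm at most $C|w|$.

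\begin{lem}\label{lem:sard}
Given $r$ and $C$, the following holds for small $\eps$. Let $t\mapsto U(t)$ be a smooth family of $N$-tuples of background solutions in $A_r$, with $t$ in an open subset of a finite-dimensional space. If all its tangent spaces are $C$-rich, then the round stack is elliptic for $U(t)$ for almost every $t$.
\end{lem}

\begin{proof}
We first study the limit $\eps=0$. The interfaces are then the planes $x_3=d_l$, and after a rotation $z_l=(-id_l,0,d_l)$.

\emph{The transmission symbols.} Normalize $\zeta_3=1$. Along the null line, $\hat u$ has derivative $-k\hat\theta\zeta$. Formula \eqref{eq:symbol} assigns the value $a/2$ to $a\delta$, and $-a'/2$ to $a\delta'$. For amplitudes in $\mathcal V_{l-1}$, equations \eqref{eq:T1}--\eqref{eq:T3} then give
\begin{gather*}
[(\lambda+2\mu)\hat\theta]=[\mu](1+k_+)\hat\theta_+,\qquad
[\mu\hat\omega]=\tfrac12[\mu]\hat\omega_{+,3}\,\zeta+[\mu](1+k_+)\hat\theta_+\,\zeta\times e_3,\\
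\hat u_-(z_l)=\frac{\mu_++k_-\bar\mu}{\lambda_-+2\mu_-}\,\hat u_+(z_l).
\end{gather*}
Hence $\mathsf t_l$ maps $\mathcal V_{l-1}$ onto $\mathcal V_l$, and $\mathcal V_{l-1}(z_l)$ onto $\mathcal V_l(z_l)$. The ranges of $\mathsf b_l$ and $\mathsf t_{l+1}^{-1}\mathsf b_{l+1}$ are $\mathcal V_l(z_l)$ and $\mathcal V_l(z_{l+1})$, which span $\mathcal V_l$. So for each unit vector $v\in\mathcal V_0^N$, at least $L/2$ of the linear forms
\begin{equation}\label{eq:forms}
(A_j)_{j=1}^N\mapsto\sum_j\big\langle\mathsf t_1^{-1}\cdots\mathsf t_l^{-1}\mathsf b_l(A_j),v_j\big\rangle,\qquad l=1,\dots,L,
\end{equation}
are non-zero. By compactness this remains true for small $\eps$.

\emph{Independence of the strains.} We claim that the tuples $(\sn w^{l-1}(z_l))_{l=1}^L$, with $w=w^0$ an entire background solution, span all $L$-tuples of complex symmetric matrices. Suppose that $\sum_lA_l:\sn w^{l-1}(z_l)=0$ for all $w$. Take a solution $e^{ix_1}f(x_3)$ and rotate it about $e_3$ through a complex angle $\vartheta$. The $l$th term becomes $e^{d_l\cos\vartheta}$ times a trigonometric polynomial in $\vartheta$. Comparing growth as $\vartheta\to i\infty$ shows that each term vanishes. The Cauchy data of $f^{l-1}$ at $x_3=d_l$ are arbitrary. Therefore $A_le_3=0$ and $A_l(\cos\vartheta,\sin\vartheta,0)=0$ for all $\vartheta$, so $A_l=0$.

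By Taylor approximation, finitely many real homogeneous polynomial solutions already give a spanning set. Let $n_0$ be their largest degree.

\emph{Conclusion.} By richness, each of these polynomials, placed in any one of the $N$ slots, is the limit of rescaled tangent vectors blown up at $x$ at scale $\eps$. The convergence holds modulo rigid motions, uniformly on compact subsets of $\C^3$. By the Cauchy--Kovalevskaya estimates, the pieces converge as well. For small $\eps$, the tuples $(\sn\dot U_j^{l-1}(z_l))_{j,l}$ therefore span everything over $\C$, uniformly in $x$, $\xi$ and $t$.

Together with \eqref{eq:forms}, this shows that $t\mapsto(\langle\mathsf a_l,v\rangle)_l$ has real rank at least $L/2=6N+3$. The triples $(x,\xi,v)$ with $|\xi|=|v|=1$ form a manifold of dimension $6N+2$. The set where all $\langle\mathsf a_l,v\rangle$ vanish is thus locally contained in a manifold of smaller dimension than the parameter space. Its projection to that space has measure zero.
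\end{proof}

\section{Realization of exterior fields}\label{sec:realization}

In this section $E$ denotes a finite union of disjoint closed balls in $B_{1/4}$. We use these balls first to make a stack elliptic, and then to remove the cokernel in Lemma~\ref{lem:parametrix}.

\subsection{Identities that persist under adding balls}

We shall twice meet the following situation. To each $E$ in a class $\mathfrak E$ belongs a finite-dimensional space $\mathcal K(E)$. Each element of it determines a kernel $\mathbf K(y',y)$, analytic for $y',y\in B_{1/4}\setminus E$, whose values are linear maps on symmetric matrices. The following conditions hold.
\begin{enumerate}[\rm(i)]
\item $\tr(\M\mathbf K(y,y))=0$ for all $y$.
\item Adding a ball of small volume $t$ at a generic point $z$ gives a set $E_t\in\mathfrak E$. Each element of $\mathcal K(E)$ extends to a $C^1$ curve in $\mathcal K(E_t)$, $t\ge0$.
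\item For $y'$ near $z$, the derivative $\partial_t\mathbf K(y',y)$ at $t=0$ equals $\Gamma(y'-z)\M\mathbf K(z,y)$ plus a function analytic in $y'$. On the diagonal, $\partial_t\tr(\M\mathbf K(y,y))$ is a non-zero multiple of $\tr(\M\Gamma(y-z)\M\mathbf K(z,y))$ plus a function analytic near $z$.
\end{enumerate}

\begin{lem}\label{lem:chain}
Under these conditions, $\M\mathbf K(y',y)\M=0$.
\end{lem}

\begin{proof}
We claim that for all $n\ge0$, all $E\in\mathfrak E$ and all distinct points $y_0,\dots,y_n$,
\[
\tr\big(\M\,\Gamma(y_0-y_1)\M\cdots\Gamma(y_{n-1}-y_n)\M\,\mathbf K(y_n,y_0)\big)=0 .
\]
For $n=0$ this is (i). Given the identity for $n$, add a ball at $z=y_{n+1}$ and differentiate. As a function of $y_n$ near $z$, the result has the form $|y_n-z|^{-7}f_1+f_2=0$ with $f_1,f_2$ analytic. Since the power is odd, restriction to lines through $z$ gives $f_1=0$. By (iii), this is the identity for $n+1$.

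Take $n=3$ and multiply by the powers of the distances. The identity becomes polynomial in $y_1,y_2$, so it holds for complex values of these points. Put $e=y_0-y_3$ and $\mathbf K'=\M\mathbf K(y_3,y_0)\M$. By \eqref{eq:gamma}, whenever $a+\zeta+b=e$ and $\zeta$ is null,
\begin{equation}\label{eq:threestep}
\gamma(b)(\zeta\otimes\zeta):\mathbf K'\gamma(a)(\zeta\otimes\zeta)=0 .
\end{equation}

Let $a_0,b_0$ be generic null vectors, and take $a\in\C a_0$ and $b\in\C b_0$. Then $\zeta\cdot a_0$ and $\zeta\cdot b_0$ can be prescribed independently. The condition $\zeta\cdot\zeta=0$ reads
\[
(\zeta\cdot a_0)(\zeta\cdot b_0)=(e\cdot a_0)(e\cdot b_0)-\tfrac12(e\cdot e)(a_0\cdot b_0),
\]
and the right-hand side is non-zero. So there is a solution with $a,b\neq0$, and \eqref{eq:threestep} gives $(b_0\otimes b_0):\mathbf K'(a_0\otimes a_0)=0$. Squares of null vectors span the trace-free matrices. Hence $B:\mathbf K'A=0$ for trace-free $A$ and $B$.

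Next take $a$ null and $\zeta$ a generic null vector. By \eqref{eq:gamma}, $\gamma(b)(\zeta\otimes\zeta)$ has non-zero trace. So $I:\mathbf K'A=0$ for trace-free $A$, and in the same way $A:\mathbf K'I=0$. Finally, generic $a$ and $\zeta$ give $I:\mathbf K'I=0$.
\end{proof}

For any configuration, the solutions $u_j$ with tractions $g_j$ have the following property. The fields $\M\sn u_j$ are linearly independent on each open subset of $\Omega\setminus D$. Indeed, a combination with $\M\sn u=0$ there belongs to $\mathcal U$ locally. By unique continuation, also across the interfaces, it belongs to $\mathcal U$ in all of $\Omega$. This contradicts our choice of the $g_j$.

For $y\notin D$ we write
\[
\dot S_y=\big(w_{y,\M\sn u_j(y)}\big)_{j=1}^N .
\]
By Lemma~\ref{lem:balls} and \eqref{eq:recip}, $\Theta(\dot S_y)=0$.

\begin{lem}\label{lem:rich}
There is a configuration $E$ with the following property. For each compact set $Z\subset\Omega\setminus\overline{B_{1/4}}$, there are finitely many points $y\in B_{1/4}\setminus E$ such that the span of the $\dot S_y$ contains all Taylor polynomials of degree $n_0$ of $N$-tuples of solutions, modulo rigid motions, at each point of $Z$.
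\end{lem}

\begin{proof}
Let $\mathcal K(E)$ consist of the tuples $(P_j)$ of polynomials of degree at most $2n_0+2$, with values in the range of $\M$, such that $\sum_jP_j:\M\sn u_j=0$ in $\Omega\setminus E$. Let $\mathfrak E$ be the class of sets $E$ for which its dimension is minimal.

The space $\mathcal K(E)$ is cut out by finitely many point evaluations. After a small ball is added, these conditions have at least the same rank. By minimality, their rank is constant and they still cut out $\mathcal K(E_t)$. This proves (ii). With $\mathbf K(y',y)=\sum_j\sn u_j(y')\otimes P_j(y)$, condition (i) is the definition and (iii) is Lemma~\ref{lem:balls}. Lemma~\ref{lem:chain} and the independence of the $\M\sn u_j$ give $\mathcal K(E)=0$.

Fix $E\in\mathfrak E$ and $x\in Z$. Let $\ell_j$ be functionals on Taylor polynomials at $x$ modulo $\mathcal R$. Suppose that $\sum_j\ell_j(\dot S_{y,j})=0$ for all $y\in B_{1/4}\setminus E$. By analyticity this also holds for $y$ near $x$.

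Let $v_j(y)$ be the result of applying $\ell_j$ to Kelvin's matrix with pole $y$. Then $\sn v_j(y)=|y-x|^{-2n_0-5}P_j(y)$, with $P_j$ a polynomial of degree at most $2n_0+2$. The identity says that $\sum_j\sn v_j:\M\sn u_j$ is analytic at $x$. The power is odd, so $\sum_jP_j:\M\sn u_j=0$, and therefore $\M\sn v_j=0$. Thus $v_j\in\mathcal U$, and $v_j=0$ because it decays. Every solution near $x$ is a superposition of Kelvin fields with poles away from $x$, so $\ell_j=0$. This proves the assertion at $x$, and compactness completes the proof.
\end{proof}

\subsection{An open set of realizable fields}

\begin{prop}\label{prop:realize}
There are $\alpha\in(0,1/8)$ and a configuration $D^\circ\subset B_2$, consisting of a round stack and finitely many balls, with the following properties.
\begin{enumerate}[\rm(a)]
\item The tuple $U^\circ=V^\circ+S_{D^\circ}V^\circ$ continues from the exterior to background solutions in $\Omega\setminus B_{1-2\alpha}$.
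\item Let $\tilde U$ be a reciprocal tuple of background solutions, close to $U^\circ$ in $L^2(\{1-\alpha<|x|<3\})$. There is a small smooth deformation $D(\tilde U)$ of $D^\circ$ such that the restriction of $\tilde U$ to $\{2<|x|<3\}$ extends to solutions for $D(\tilde U)$ in $B_3$. The deformation depends smoothly on $\tilde U$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an elliptic stack.} Apply Lemma~\ref{lem:rich} with $Z=S^2$, and add balls of volumes $t$ at the resulting points. By Lemma~\ref{lem:balls}, the solutions form a family with uniformly rich tangent spaces when $t$ lies in a small open ball with positive coordinates.

Now add a round stack with core $K=\overline{B_1}$. As $\eps\to0$ its volume tends to zero. The solutions and their $t$-derivatives therefore converge in $H^1(A_2)$ to those without the stack. By Lemma~\ref{lem:round}(b), their outermost pieces are bounded in $A_{r_0}$, so they converge on compact subsets of $A_{r_0}$. The tangent spaces thus remain rich, with a constant independent of $\eps$. By Lemma~\ref{lem:sard}, we can fix $\eps$ and $t$ so that the stack is elliptic. We keep this stack for the rest of the proof, and vary the set $E$ of balls inside it.

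\emph{Step 2: the cokernel.} Consider all $E$ for which the shape derivative $\mathsf A_E$ has range of finite codimension in $Y^N$, where $Y=Y(K)$. Such sets exist by Step 1 and Lemma~\ref{lem:parametrix}. Let $\mathcal K(E)$ be the space of functionals $\ell=(\ell_j)$ on $Y^N$ that annihilate this range and all $\dot S_y$ with $y\in B_{1/4}\setminus E$. Let $\mathfrak E$ be the class on which its dimension is minimal.

For $E\in\mathfrak E$, finitely many points $y_i$ suffice to define $\mathcal K(E)$. So this space is the cokernel of the operator $(\mathsf A_E,(\dot S_{y_i})_i)$. When a small ball is added, this operator varies in a $C^1$ way by Lemmas~\ref{lem:balls} and~\ref{lem:smooth}. Its cokernel cannot grow in dimension, and it contains $\mathcal K(E_t)$. By minimality the two spaces agree and have constant dimension. This proves (ii).

Let $\ell\in\mathcal K(E)$. For $f$ in the dual of $H^1(B_{3/4})^3/\mathcal R$, let $w_f$ solve $B_D(w_f,\cdot)=f$, where $D$ is the union of $E$ and the stack. By Proposition~\ref{prop:cont}, $f\mapsto\ell_j(w_f)$ is bounded, so it equals $f(v_j)$ for some $v_j\in H^1(B_{3/4})^3$. Taking $w_f$ compactly supported shows that $v_j$ is a solution for $E$ in $B_{3/4}$. Suppose that $w$ is a traction-free solution for $D$ outside a compact subset of $B_{3/4}$. Cutting it off and using Betti's formula gives
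\begin{equation}\label{eq:dual}
\ell_j(w)=\{w,v_j\},\qquad\text{and in particular}\qquad\ell_j(w_{y,A})=-A:\sn v_j(y).
\end{equation}
Put\[
\mathbf K(y',y)=\sum_j\big(\sn u_j(y')\otimes\sn v_j(y)+\sn v_j(y')\otimes\sn u_j(y)\big).
\]
Then (i) says that $\ell(\dot S_y)=0$. Apply Lemma~\ref{lem:balls} to $w_{y,A}$ in \eqref{eq:dual}. It shows that $\partial_t\sn v_j(y)$ has the singular part $\Gamma(y-z)\M\sn v_j(z)$ at $z$, just as $\partial_t\sn u_j$ does. This gives (iii), with the factor $2$ on the diagonal.

By L emma~\ref{lem:chain}, $\M\mathbf K\M=0$. Since the $\M\sn u_j$ are independent, there are an antisymmetric matrix $(a_{ij})$ and elements $r_i\in\mathcal U$ such that $v_i=\sum_ja_{ij}u_j+r_i$ in $B_{3/4}\setminus E$.

Let $w\in\mathcal W^N\cap\ker\Theta$. By Lemma~\ref{lem:round}(a), $w$ continues through the stack to $|x|>1/2$. By \eqref{eq:dual},
\[
\ell(w)=\sum_{i,j}a_{ij}\{w_i,V_j^\circ\}+\sum_i\{w_i,r_i\}=0 .
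\]
By \eqref{eq:dense}, and because $\Theta$ has finite rank, $\ell$ vanishes on $Y^N\cap\ker\Theta$. The range of $(\mathsf A_E,(\dot S_{y_i})_i)$ is therefore exactly $Y^N\cap\ker\Theta$.

Add balls of small positive volumes at the $y_i$, and call the result $D^\circ$. By continuity and \eqref{eq:recip}, the derivative of $S_DV^\circ$ with respect to $\psi$ and these volumes maps onto $Y^N\cap\ker\Theta$ at $D^\circ$. Lemma~\ref{lem:round}(b) gives (a) for small $\alpha$.

\emph{Step 3: the implicit function theorem.} Let $\tilde U$ be a tuple of background solutions in $\{1-\alpha<|x|<3\}$ with no net force or moment. It splits uniquely as $V+w$, where $V$ is a solution in $B_3$ and $w$ is free for $|x|>1-\alpha$. To see this, cut off $\tilde U$ near $|x|=2$ and solve a Neumann problem in $\Omega$ to remove the resulting source. Both parts depend linearly and boundedly on $\tilde U$, with $w\in Y^N$.

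Let $\Pi$ be a projection onto $Y^N\cap\ker\Theta$. The implicit function theorem gives $D=D(\tilde U)$, smooth in $\tilde U$, with $\Pi(S_DV-w)=0$. If $\tilde U$ is reciprocal, then $\Theta_V(S_DV-w)=0$ as well. The map $\Theta_V$ is injective on the finite-dimensional space $\ker\Pi$ for $V=V^\circ$, and hence for nearby $V$. So $S_DV=w$, and $V+S_DV$ is the required extension.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{Step 1: geometry.} Let $\alpha$ be as in Proposition~\ref{prop:realize}. Choose distinct points $c_1,\dots,c_m$ with $|c_i|=\alpha/4$, and let $K_i$ be the closed ball of radius $10$ about $c_i$. The point
\[
x_i=c_i-10\,c_i/|c_i|\in\partial K_i
\]
lies in the interior of $K_k$ for every $k\ne i$, by the strict triangle inequality. Let $G_i$ be a ball about $x_i$ whose closure lies in all these interiors. Choose caps $O_{i,0}\Subset O_i$ about the direction of $x_i-c_i$, and a cutoff $\chi_i$ with $1-\chi_i\in C_c^\infty(G_i)$. For small caps and small spacing $\eps$, we may arrange that $\chi_i$ vanishes near the closure of the part of the collar of $K_i$ over $O_i$.

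\textbf{Step 2: configurations with closed shells and equal data.} Lemma~\ref{lem:rich} gives a finite-dimensional subspace of $\mathcal W^N\cap\ker\Theta$ that is rich on every sphere $\partial K_i$. Let $w^*$ be a small element of it, and put $U^*=U^\circ+w^*$. By Lemma~\ref{lem:sard}, for each small $\eps$ and almost every $w^*$, the round stacks with cores $K_1,\dots,K_m$ are all elliptic for $U^*$.

By Lemma~\ref{lem:round}(a), the innermost piece of $U^*$ for the $i$th stack continues to $|x|>1-\alpha$. It is as close to $U^\circ$ as we wish on $\{1-\alpha<|x|<3\}$, if $\eps$ and $w^*$ are small. Fix $\eps$ and $w^*$ accordingly.

The same closeness holds for $U^*+w$, where $w$ is small in a finite-dimensional subspace $\mathcal W_1\subset\mathcal W^N\cap\ker\Theta$ to be chosen later. The innermost piece is reciprocal, by Betti's formula. Proposition~\ref{prop:realize} extends it to a solution for a configuration in $B_2$. Let $D_i(\psi,w)$ be the union of this configuration and the stack with core $K_i$ and controls $\psi\in\mathcal P(O_i)$. With $S^*=U^*-V^\circ$, we have in the exterior
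\begin{equation}\label{eq:base}
S_{D_i(0,w)}V^\circ=S^*+w,\qquad i=1,\dots,m .
\end{equation}

\textbf{Step 3: the space of mismatches.} Regard each $Y(K_i)^N$ as a space of free fields in $\Omega\setminus B_{20}$. Let $\mathcal Y$ be the Hilbert space quotient of $\prod_iY(K_i)^N$ by the closed subspace of tuples with all $m$ entries equal. Let $\mathcal Y^\circ\subset\mathcal Y$ consist of the classes whose entries all have the same value of $\Theta$.

Let $w$ be a free field outside $K_i$ and its collar. Suppose that it continues to $\operatorname{supp}\chi_i\setminus K_i$ with potential in $H^3$. Let $\|w\|_i$ be the sum of the $H^3$ norm of the potential on the part of this set in $B_{30}$, and the $H^1(\Omega\setminus B_{20})$ norm of $w$. We claim that the tuple with $w$ in position $i$ and zero elsewhere defines a class $\iota_iw\in\mathcal Y$, with
\begin{equation}\label{eq:hide}
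\|\iota_iw\|_{\mathcal Y}\le C\|w\|_i .
\end{equation}

Indeed, the background operator applied to $\chi_iw$ is an $H^2$ function outside $K_i$, supported in $G_i$. Extend it to an $H^2$ source supported in $G_i$, and adjust it inside $K_i$ so that it is orthogonal to $\mathcal R$. Let $w^\sharp$ be the traction-free background solution with this source. It is locally $H^4$, and it belongs to $Y(K_k)$ for every $k\ne i$. Moreover $w^\flat=\chi_iw-w^\sharp\in Y(K_i)$. Since $w=w^\flat+w^\sharp$ outside $B_{20}$, the class $\iota_iw$ is represented by $w^\flat$ in position $i$ and $-w^\sharp$ elsewhere. This proves \eqref{eq:hide}.

\textbf{Step 4: surjectivity.} Let $\mathsf A_i$ be the shape derivative at $D_i(0,0)$. Let $J_i$ be given by Lemma~\ref{lem:parametrix}, with $O=O_i$ and with $O'$ containing the directions of $\operatorname{supp}\chi_i\cap\partial K_i$. By \eqref{eq:hide} and elliptic regularity, $\iota_i(\mathsf A_iJ_i-I)$ is compact on $Y(K_i)^N$. The sum of the maps $\iota_i$ is onto $\mathcal Y$. Hence the range of
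\[
(\psi_i)_i\mapsto\sum_i\iota_i\mathsf A_i\psi_i,\qquad\psi_i\in\mathcal P(O_i),
\]
is closed and has finite codimension. By \eqref{eq:recip}, it lies in $\mathcal Y^\circ$.

By \eqref{eq:dense}, the classes with entries in $\mathcal W^N$ are dense in $\mathcal Y^\circ$. After subtracting one entry from all the others and from itself, we may take these entries in $\ker\Theta$. We can therefore choose $\mathcal W_1$ so that the classes with entries in $\mathcal W_1$, together with the range above, span $\mathcal Y^\circ$.

For $b=(\psi_i,w_i)_{i=1}^m$ near zero, let $\mathcal F(b)\in\mathcal Y^\circ$ be the class of $(S_{D_i(\psi_i,w_i)}V^\circ)_i$. It is smooth by Lemma~\ref{lem:smooth}. By \eqref{eq:base}, $\mathcal F(0)=0$ and $\mathcal F'(0)$ is onto. Let $J$ be a bounded right inverse of $\mathcal F'(0)$, and fix a small $r>0$ such that
\begin{equation}\label{eq:approx}
\|\mathcal F(Jy)-y\|\le r/2\quad\text{for }\|y\|\le r .
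\end{equation}

\textbf{Step 5: surgery.} The set $D_i(0,0)$ is a finite union of disjoint spherical shells and balls. Drill one thin radial channel through each shell, which turns it into a topological ball. Join all components by disjoint thin rods in the pattern of a tree, and round off the edges. The rods avoid the channels, and all changes lie in the interior of $K_i$ or in its collar. In the collar we make them only over a compact subset of $O_{i,0}$.

The result $D_i^\tau$ is a boundary connected sum of balls, so it is diffeomorphic to a closed ball. Its symmetric difference with $D_i(0,0)$ has volume tending to zero with the thickness $\tau$ of the channels and rods.

Write $D_i(\psi_i,w_i)=\Xi_{i,b}(D_i(0,0))$, with diffeomorphisms $\Xi_{i,b}$ that are radial in the collar, preserve it, and are the identity outside the collar and $B_2$. We may take them to depend continuously on $w_i$ and on the interfaces in the $C^\infty$ topology. Put $D_i^\tau(b)=\Xi_{i,b}(D_i^\tau)$.

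Let $b=Jy$ with $\|y\|\le r$. The solutions for $D_i(\psi_i,w_i)$ have gradients bounded in $B_{20}$, uniformly in $b$, because the interfaces are uniformly smooth. The energy estimate then shows that
\[
e_i=S_{D_i^\tau(b)}V^\circ-S_{D_i(\psi_i,w_i)}V^\circ
\]
tends to zero in $H^1(\Omega)$ as $\tau\to0$, uniformly in $b$. In the collar away from $\overline{O_{i,0}}$, this difference solves the system for the unpierced stack. Proposition~\ref{prop:cont} gives $\|e_i\|_i\to0$.

By \eqref{eq:hide} and \eqref{eq:recip}, the class $\mathcal F_\tau(b)$ of $(S_{D_i^\tau(b)}V^\circ)_i$ thus belongs to $\mathcal Y^\circ$. For small $\tau$,
\begin{equation}\label{eq:surgery}
\|\mathcal F_\tau(Jy)-\mathcal F(Jy)\|\le r/2\quad\text{for }\|y\|\le r .
\end{equation}

\textbf{Step 6: the fixed point.} By \eqref{eq:approx} and \eqref{eq:surgery}, the map $y\mapsto y-\mathcal F_\tau(Jy)$ takes the closed ball of radius $r$ in the separable Hilbert space $\mathcal Y^\circ$ into itself.

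It is weakly continuous. If $y_n\rightharpoonup y$, the controls converge locally uniformly outside the cores. The diffeomorphisms then converge smoothly, and the scattered fields converge in $H^1(\Omega\setminus B_{20})$. The sequence $\mathcal F_\tau(Jy_n)$ is bounded, and its only possible weak limit point is $\mathcal F_\tau(Jy)$.

The Schauder--Tychonoff theorem gives $y$ with $\mathcal F_\tau(Jy)=0$. Put $D_i=D_i^\tau(Jy)$. The fields $S_{D_i}V^\circ$ all agree outside $B_{20}$, which proves (c). Part (a) was shown in Step 5.

Finally, let $n_i=c_i/|c_i|$. The set $D_i$ contains a point with $x\cdot n_i>10+\alpha/4$. For $k\ne i$, every point of $D_k$ satisfies
\[
x\cdot n_i\le10+10(2L+2)\eps+(\alpha/4)\,n_k\cdot n_i .
\]
Since $n_k\cdot n_i<1$, this proves (b), provided that $\eps$ was chosen small enough in Step 2. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ASS26} G.~S. Alberti, S. Sanna, and M. Santacesaria. Inverse problems with a single random experiment. arXiv:2612.13517, 2026.

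\bibitem{ADMR14} G. Alessandrini, M. Di Cristo, A. Morassi, and E. Rosset. Stable determination of an inclusion in an elastic body by boundary measurements. {\em SIAM J. Math. Anal.}, 46:2692--2729, 2014.

\bibitem{AMR04} G. Alessandrini, A. Morassi, and E. Rosset. Detecting an inclusion in an elastic body by boundary measurements. {\em SIAM Rev.}, 46:477--498, 2004.

\bibitem{AITY98} D.~D. Ang, M. Ikehata, D.~D. Trong, and M. Yamamoto. Unique continuation for a stationary isotropic Lam\'e system with variable coefficients. {\em Comm. Partial Differential Equations}, 23:371--385, 1998.

\bibitem{Angenent90} S.~B. Angenent. Nonlinear analytic semiflows. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{BFS94} B. Barcel\'o, E. Fabes, and J.~K. Seo. The inverse conductivity problem with one measurement: uniqueness for convex polyhedra. {\em Proc. Amer. Math. Soc.}, 122:183--189, 1994.

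\bibitem{CDN10} M. Costabel, M. Dauge, and S. Nicaise. {\em Corner Singularities and Analytic Regularity for Linear Elliptic Systems. Part I: Smooth Domains}. HAL preprint, 2010.

\bibitem{DD26} H. Diao and U. Durdiev. Unique determination of the Lam\'e parameters in three dimensions. arXiv:2610.14741, 2026.

\bibitem{EH21} S. Eberle and B. Harrach. Shape reconstruction in linear elasticity: standard and linearized monotonicity method. {\em Inverse Problems}, 37:045006, 2021.

\bibitem{EGH25} S. Eberle-Blick, H. Garde, and N. Hyv\"onen. Direct reconstruction of general elastic inclusions. arXiv:2507.04831, 2025.

\bibitem{Eshelby57} J.~D. Eshelby. The determination of the elastic field of an ellipsoidal inclusion, and related problems. {\em Proc. Roy. Soc. London Ser. A}, 241:376--396, 1957.

\bibitem{FI89} A. Friedman and V. Isakov. On the uniqueness in the inverse conductivity problem with one measurement. {\em Indiana Univ. Math. J.}, 38:563--579, 1989.

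\bibitem{GHP26} H. Garde, N. Hyv\"onen, and V. Pohjola. Reconstruction of shear modulus inclusions in elastostatics via divergence-free localization. arXiv:2608.12141, 2026.

\bibitem{GMS00} Y. Grabovsky, G.~W. Milton, and D.~S. Sage. Exact relations for effective tensors of composites: necessary conditions and sufficient conditions. {\em Comm. Pure Appl. Math.}, 53:300--353, 2000.

\bibitem{Hashin62} Z. Hashin. The elastic moduli of heterogeneous materials. {\em J. Appl. Mech.}, 29:143--150, 1962.

\bibitem{INT99} M. Ikehata, G. Nakamura, and K. Tanuma. Identification of the shape of the inclusion in the anisotropic elastic body. {\em Appl. Anal.}, 72:17--26, 1999.

\bibitem{KS99} H. Kang and J.~K. Seo. Inverse conductivity problem with one measurement: uniqueness of balls in $\R^3$. {\em SIAM J. Appl. Math.}, 59:1533--1539, 1999.

\bibitem{KL18} D. Khavinson and E. Lundberg. {\em Linear Holomorphic Partial Differential Equations and Classical Potential Theory}. American Mathematical Society, 2018.

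\bibitem{MR09} A. Morassi and E. Rosset. Uniqueness and stability in determining a rigid inclusion in an elastic body. {\em Mem. Amer. Math. Soc.}, 200(938), 2009.

\bibitem{Morrey66} C.~B. Morrey. {\em Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem{OAI26} OpenAI. Global uniqueness for the smooth isotropic elasticity inverse problem. Preprint, github.com/openai/math, 2026.

\bibitem{Sakai78} M. Sakai. A moment problem on Jordan domains. {\em Proc. Amer. Math. Soc.}, 70:35--38, 1978.

\bibitem{Tsou26} C.-H. Tsou. On the stability of inverse conductivity problem for polyhedral inclusions under a single measurement. arXiv:2605.17484, 2026.

\bibitem{Zerner71} M. Zerner. Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles. {\em C. R. Acad. Sci. Paris S\'er. A}, 272:1646--1648, 1971.

\end{thebibliography}
\end{document}
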